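\documentclass[12pt]{article}
\title{One-variable theorems for the strong order properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Out}{\operatorname{out}}
\newcommand{\In}{\operatorname{in}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Mm}{\mathbb{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
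\newtheorem{remark}[theorem]{Remark}

\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\let\phi\varphi

\begin{document}

\maketitle

\begin{abstract}
  We prove that SOP$_3$ is always witnessed by formulas $\phi(x,y)$
  with $|x|=1$.  This comes from a subadditivity theorem for Shelah's
  hierarchy: if $\tp(a/A)$ is NSOP$_m$ and $\tp(b/Aa)$ is NSOP$_n$,
  then $\tp(ab/A)$ is NSOP$_{m+n-3}$.  In particular, a theory which is
  NSOP$_n$ in one variable is NSOP$_{k(n-3)+3}$ in $k$ variables.  For
  $n \ge 4$, we get a one-variable theorem with no loss in $n$ whenever
  some SOP$_n$ formula realizes all directed graphs of sufficiently
  large girth.
\end{abstract}

\section{Introduction}
Let $T$ be a complete $L$-theory with monster model $\Mm$, and let $n
\ge 3$.  Following Shelah~\cite{Sh500}, a formula $\phi(x,y)$ with
$|x|=|y|$ has the \emph{$n$-strong order property} (SOP$_n$) if there
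are $a_0, a_1, \ldots$ with $\Mm \models \phi(a_i,a_j)$ for all $i<j$,
while
\begin{equation*}
  \phi(x_0,x_1) \wedge \phi(x_1,x_2) \wedge \cdots \wedge \phi(x_{n-1},x_0)
\end{equation*}
is inconsistent.  The theory has SOP$_n$ if some formula does, and is
NSOP$_n$ otherwise.  These properties approximate the strict order
property (SOP):
\begin{equation*}
  \text{SOP} \implies \cdots \implies \text{SOP}_5 \implies \text{SOP}_4 \implies \text{SOP}_3.
\end{equation*}

Most of the classical dividing lines can be tested on formulas
$\phi(x,y)$ in which $x$ is a single variable.  This is due to
Shelah~\cite{Sh71} for stability and NIP, to Lachlan~\cite{Lachlan}
for NSOP, to Chernikov~\cite{ChNTP2} for NTP$_2$, to Chernikov and
Ramsey~\cite{CR} for NSOP$_2$, and to Ramsey~\cite{Ramsey} for
NSOP$_1$.  Johnson~\cite{Johnson} recently gave a short proof of
Lachlan's theorem.  The properties SOP$_n$ with $n \ge 3$ are missing
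from this list, and they are the subject of this paper.

The definition above forces $|x|=|y|$, and it is too much to ask that
both be singletons.
\begin{example}
  Consider $\Qq$ with its betweenness relation, as in \cite{Johnson}.
  This has the SOP.  But every $L$-formula $\phi(x,y)$ with
  $|x|=|y|=1$ defines a symmetric relation, so none of them has
  SOP$_n$.
\end{example}
For stability and NIP, Simon~\cite{Simon} showed that two singletons
suffice once parameters are allowed.  The main theorem of
\cite{Johnson} is that this fails for NSOP.  We therefore use a form
of SOP$_n$ in which the object variable is separated from the
parameters.
\begin{definition} \label{maindef}
  A type-definable set $X \subseteq \Mm^x$ has \emph{SOP$_n$} if there
  are $L$-formulas $\phi_1(x,y), \ldots, \phi_{n-1}(x,y)$ and tuples
  $a_i \in X$ and $b_i \in \Mm^y$ for $i < \omega$, such that whenever
  $i<j$,
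  \begin{gather*}
    a_i \in \phi_1(\Mm,b_j), \\
    \phi_l(\Mm,b_i) \subseteq \phi_{l+1}(\Mm,b_j) \quad \text{for } 1 \le l \le n-2, \\
    a_j \notin \phi_{n-1}(\Mm,b_i).
  \end{gather*}
  Otherwise $X$ is \emph{NSOP$_n$}.  We say that $T$ has \emph{SOP$_n$
    in $k$ variables} if $\Mm^k$ has SOP$_n$.
\end{definition}
A theory has SOP$_n$ if and only if it has SOP$_n$ in $k$ variables
for some $k$ (Lemma~\ref{basics}).  When all the $\phi_l$ are equal,
Definition~\ref{maindef} describes the strict order property.  When
$n=3$, it is the usual two-formula criterion for SOP$_3$, which goes
back to \cite{Sh500}; see \cite[Lemma~2.3]{ChSOP}.  For $n \ge 4$, the
fact that SOP$_n$ can be expressed by inclusions among definable sets
is due to Day and Mutchnik~\cite{DM}.
\begin{question} \label{q}
  If $T$ has SOP$_n$, must it have SOP$_n$ in one variable?
\end{question}
For $n=3$, the answer is \textsc{yes}:
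\begin{theorem} \label{three}
  If $T$ has SOP$_3$, then $T$ has SOP$_3$ in one variable.
\end{theorem}
By theorems of Mutchnik~\cite{MutNSOP2} and Chernikov~\cite{ChSOP},
every theory with SOP$_1$ has SOP$_3$.  So to prove that a theory is
NSOP$_1$, it is now enough to rule out SOP$_3$ in one variable.  This
strengthens the one-variable theorems of \cite{CR,Ramsey}, because the
standard passage from SOP$_3$ to SOP$_2$ and SOP$_1$ \cite{DS} keeps
the variable $x$.  In the other direction, the proof in \cite{ChSOP}
turns an SOP$_2$ formula $\phi(x,y)$ into a witness of SOP$_3$ on
$\Mm^y$ rather than $\Mm^x$, so it does not give Theorem~\ref{three}.
Our proof uses none of these results.

Theorem~\ref{three} is one case of our main theorem, which covers the
whole hierarchy.
\begin{theorem} \label{subadd}
  Let $m,n \ge 3$, and let $X \subseteq \Mm^x \times \Mm^z$ be
  type-definable.  Suppose that the projection of $X$ to $\Mm^x$ is
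  NSOP$_m$, and that each fiber $\{d : (c,d) \in X\}$ is NSOP$_n$.
  Then $X$ is NSOP$_{m+n-3}$.
\end{theorem}
Thus the position of a type in Shelah's hierarchy behaves like a
dimension.  Let $s(a/A)$ be the least $r \ge 0$ such that $\tp(a/A)$
is NSOP$_{r+3}$, or $\infty$ if there is none.  Then in every theory,
\begin{equation*}
  s(ab/A) \le s(a/A) + s(b/Aa),
\end{equation*}
just as for dp-rank \cite{KOU}.  In particular, the one-variable
formulas control the hierarchy in any number of variables:
\begin{corollary} \label{linear}
  \begin{enumerate}
  \item If $T$ is NSOP$_n$ in one variable, then $T$ is
    NSOP$_{k(n-3)+3}$ in $k$ variables, for every $k \ge 1$.
  \item If some $\Mm^k$ has SOP$_n$ for all $n$, then $\Mm^1$ has
    SOP$_n$ for all $n$.
  \end{enumerate}
\end{corollary}
Part (2) applies to every theory with Shelah's finitary strong order
property, which is strictly weaker than the SOP
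\cite[Section~2]{Sh500}.

For $n \ge 4$, the bound in part (1) grows with $k$.  We can remove
this loss under one hypothesis.  Say that $\phi(x,y)$ \emph{realizes}
a directed graph $G$ if there are tuples $(b_g)_{g \in G}$, not
necessarily distinct, with $\Mm \models \phi(b_g,b_h)$ for every edge
$g \to h$.  The \emph{girth} of $G$ is the length of its shortest
directed cycle, or $\infty$ if it has none.
\begin{theorem} \label{exact}
  Let $n \ge 3$.  Suppose some formula with SOP$_n$ realizes all
  finite directed graphs of sufficiently large girth.  Then $T$ has
  SOP$_n$ in one variable.
\end{theorem}
For example, this answers Question~\ref{q} for every $n$ in the
generic theories of graphs with finitely many forbidden subgraphs
(Corollary~\ref{css}).

We do not settle Question~\ref{q} for $n \ge 4$ in arbitrary theories.
In a counterexample, each $\Mm^k$ would be NSOP$_{k(n-3)+3}$, and yet
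each SOP$_n$ formula would omit graphs of arbitrarily large girth.  We
know of no such theory.  The hypothesis of Theorem~\ref{exact} is a
form of the \emph{asymptotic o-maximality} studied by Mutchnik, who
asks whether that property holds in every theory which is NSOP$_N$ for
some $N$ \cite[Question~4.13]{MutApp}.

\subsection{Conventions}
Variables and elements are tuples unless we say otherwise.  The sets
$X$ in Definition~\ref{maindef} consist of finite tuples, but
auxiliary tuples may have any small length.  Partial types and
type-definable sets are over small sets of parameters.  Recall that a
projection of a type-definable set is type-definable.  We write $I+J$
for the concatenation of two sequences.  Until
Subsection~\ref{forbidden}, ``graph'' means directed graph.  A
\emph{$k$-cycle} is a directed cycle of length $k$.  The sets of
out-neighbors and in-neighbors of a vertex $u$ are $\Out(u)$ and
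$\In(u)$.

\subsection{Outline}
Section~\ref{necklaces} restates NSOP$_n$ as a principle for producing
cycles.  Section~\ref{sec-subadd} proves Theorem~\ref{subadd}, and
deduces Corollary~\ref{linear} and Theorem~\ref{three}.
Section~\ref{sec-exact}, which is independent of
Section~\ref{sec-subadd}, concerns Theorem~\ref{exact}.
\begin{itemize}
\item Subsection~\ref{blowups} describes an operation on graphs.
\item Subsection~\ref{richsec} uses it to close a cycle one coordinate
  at a time.
\item Subsection~\ref{removal} finishes the proof of
  Theorem~\ref{exact}.
\item Subsection~\ref{forbidden} applies the theorem to classes with
  forbidden subgraphs.
\end{itemize}

\section{Necklaces} \label{necklaces}
Fix $n \ge 3$.  In the next definition, the index $l$ is read modulo
$n$.
\begin{definition}
  An \emph{$n$-layered graph} is a graph $G = G_0 \sqcup \cdots \sqcup
  G_{n-1}$ in which every edge goes from some $G_l$ to $G_{l+1}$.  An
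  \emph{$n$-necklace} $\Sigma$ is a sequence of partial types
  \begin{equation*}
    \Sigma_0(y_0,y_1), \ \Sigma_1(y_1,y_2), \ \ldots, \ \Sigma_{n-1}(y_{n-1},y_0).
  \end{equation*}
  The $y_l$ may have different lengths, and parameters are allowed.
  The necklace is \emph{on $X$} if $\Sigma_0$ implies $y_0 \in X$.  It
  \emph{realizes} $G$ if there are tuples $(b_g)_{g \in G}$ such that
  $\Sigma_l(b_g,b_h)$ holds for every edge $g \to h$ with $g \in G_l$.
\end{definition}
Two $n$-layered graphs will be especially important.  The \emph{cycle}
is an $n$-cycle with one vertex in each layer.  The \emph{ladder} has
vertices $(l,i)$ for $l<n$ and $i<\omega$, and an edge $(l,i) \to
(l+1,j)$ whenever $i<j$.  In a realization of the ladder, the tuples
assigned to $(0,i), \ldots, (n-1,i)$ form the $i$th \emph{rung}.
\begin{lemma} \label{closing}
  A type-definable set $X$ is NSOP$_n$ if and only if every
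  $n$-necklace on $X$ which realizes the ladder also realizes the
  cycle.
\end{lemma}
\begin{proof}
  Suppose $\phi_l, a_i, b_i$ are as in Definition~\ref{maindef}.
  Consider the formulas
  \begin{align*}
    \theta_0(y_0,y_1) &:= \phi_1(y_0,y_1), \\
    \theta_l(y_l,y_{l+1}) &:= \forall x \, (\phi_l(x,y_l) \to \phi_{l+1}(x,y_{l+1})) \quad \text{for } 1 \le l \le n-2, \tag{$\ast$} \\
    \theta_{n-1}(y_{n-1},y_0) &:= \neg \phi_{n-1}(y_0,y_{n-1}).
  \end{align*}
  They realize the ladder, with rungs $(a_i,b_i,\ldots,b_i)$, and
  their conjunction is inconsistent.  Adding ``$y_0 \in X$'' to
  $\theta_0$ gives a necklace on $X$.

  Conversely, suppose a necklace on $X$ realizes the ladder, with
  rungs $(a_i,b^1_i,\ldots,b^{n-1}_i)$, but does not realize the
  cycle.  By compactness there are formulas $\theta_l$, implied by the
  types of the necklace, whose conjunction is inconsistent.  We can
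  then assume the $b^l_i$ are finite.  Let $b_i$ list $b^1_i, \ldots,
  b^{n-1}_i$ and the parameters of the $\theta_l$.  Let
  $\phi_l(x,b_i)$ be
  \begin{equation*}
    \exists y_0 \ldots y_l \, \Big( y_0 = x \ \wedge \ y_l = b^l_i \ \wedge \ \bigwedge_{r<l} \theta_r(y_r,y_{r+1}) \Big).
  \end{equation*}
  For $i<j$, the first two conditions of Definition~\ref{maindef} are
  immediate.  If $a_j \in \phi_{n-1}(\Mm,b_i)$, then the edge
  $\theta_{n-1}(b^{n-1}_i,a_j)$ completes a cycle.  So the third
  condition holds as well.
\end{proof}
\begin{lemma} \label{basics}
  \begin{enumerate}
  \item If $X$ has SOP$_{n+1}$, then $X$ has SOP$_n$.
  \item If a formula $\phi(x,y)$ has SOP$_n$, then $\Mm^x$ has
    SOP$_n$.
  \item If some type-definable set has SOP$_n$, then $T$ has SOP$_n$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (1), take $\phi_1,\ldots,\phi_n$ and $a_i,b_i$ witnessing
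  SOP$_{n+1}$.  If $j \ge i+2$, then $a_j \notin \phi_n(\Mm,b_{i+1})
  \supseteq \phi_{n-1}(\Mm,b_i)$.  So we can drop $\phi_n$ and keep the
  even indices.

  For (2), apply Lemma~\ref{closing} to the necklace consisting of $n$
  copies of $\phi$.

  For (3), take the $L$-formulas ($\ast$) and let
  \begin{equation*}
    \psi(y_0,\ldots,y_{n-1};y'_0,\ldots,y'_{n-1}) := \bigwedge_{l<n} \theta_l(y_l,y'_{l+1}),
  \end{equation*}
  with indices modulo $n$.  This holds between the $i$th and $j$th
  rungs for $i<j$.  Given a closed $\psi$-walk of length $n$, we could
  satisfy all the $\theta_l$ at once by taking the $l$th entry of its
  $l$th vertex.  So $\psi$ has SOP$_n$.
\end{proof}

\section{Subadditivity} \label{sec-subadd}
Let $X, m, n$ be as in Theorem~\ref{subadd}.  Let $\pi : X \to \Mm^x$
be the projection, let $Y = \pi(X)$, and let $N = m+n-3$.  Fix an
$N$-necklace $\Sigma$ on $X$ which realizes the ladder.  By
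Lemma~\ref{closing}, our task is to show that $\Sigma$ realizes the
cycle.

\subsection{Motivation}
If the zeroth layer of the ladder lay in a single fiber of $\pi$, the
hypothesis on fibers would finish the proof.  So we try to rebuild the
ladder over one point of $Y$, adding one rung at a time.

The hypothesis on $Y$ provides a walk of length $m$ which leaves a
fiber and returns to a new point of the same fiber.  The difficulty is
to repeat this while keeping the earlier rungs.  We will be able to
keep the last two intermediate vertices of every such walk on a single
indiscernible sequence.  The other $m-3$ get hidden under existential
quantifiers, which accounts for the number $m+n-3$.

\subsection{Chains and walks}
Take a small set $A$ over which $X$ and $\Sigma$ are defined.  By
Ramsey's theorem and compactness, there is an $A$-indiscernible
sequence $(e_t)_{t \in \Qq}$, where $e_t = (e_t^0,\ldots,e_t^{N-1})$,
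such that
\begin{equation*}
  \Sigma_l(e^l_s,e^{l+1}_t) \text{ holds for all } s<t \text{ and all } l \text{ modulo } N.
\end{equation*}
Call a sequence a \emph{chain} if each of its finite subsequences has
the same type over $A$ as an increasing subsequence of $(e_t)$.  In
particular, chains are $A$-indiscernible.

In this section $u$ always denotes an element of $X$, and $v,w,f$
denote tuples of the same shape as $e_t$.  Write
\begin{align*}
  u \to w &\iff \Sigma_0(u,w^1), \\
  w \to w' &\iff (w,w') \text{ is a chain}, \\
  w \to u &\iff \Sigma_{N-1}(w^{N-1},u), \\
  u \rightsquigarrow w &\iff \exists f_1,\ldots,f_{m-2} : u \to f_1 \to \cdots \to f_{m-2} = w.
\end{align*}
All four relations are type-definable over $A$.  If $I$ is a sequence,
then $u \to I$ means that $u \to w$ for every term $w$ of $I$, and
likewise for $I \to u$.
\begin{observation} \label{diagonal}
  If $u \to w_1 \to \cdots \to w_{N-1} \to u$, then $\Sigma$ realizes
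  the cycle, via the tuples $u, w_1^1, w_2^2, \ldots, w_{N-1}^{N-1}$.
\end{observation}

\subsection{Building a ladder in one fiber}
\begin{definition} \label{config}
  A \emph{$k$-configuration} consists of elements $u_0,\ldots,u_k$ in
  a single fiber of $\pi$, tuples $w_1,v_1,\ldots,w_k,v_k$, and
  sequences $I,J$ of order type $\Qq$, such that
  \begin{enumerate}[label=(\roman*)]
  \item \label{c1} $(w_1,v_1,\ldots,w_k,v_k)+I+J$ is a chain.
  \item \label{c2} $v_i \to u_j$ for $1 \le i \le j \le k$.
  \item \label{c3} $u_i \rightsquigarrow w_j$ for $0 \le i < j \le k$.
  \item \label{c4} $I \to u_k$, and $u_i \to J$ for $0 \le i \le k$.
  \end{enumerate}
\end{definition}
The sequences $I$ and $J$ are only there to keep the induction going.
\begin{proposition} \label{core}
  There is a $k$-configuration for every $k < \omega$.
\end{proposition}
\begin{proof}
  For $k=0$, take $u_0 = e^0_0$ and $I = (e_t)_{t<0}$ and $J =
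  (e_t)_{t>0}$.

  Suppose we have a $k$-configuration.  Let $c = \pi(u_0)$ and $B =
  (w_1,v_1,\ldots,w_k,v_k)$.  Split $J$ as $J'+K$, and split $J'$ as
  $I_0+I_1+\cdots$, where every piece has order type $\Qq$.  By
  \ref{c1}, the sequence $I+J'$ is indiscernible over $ABK$.  So for
  each $i<\omega$ there is $\sigma_i \in \Aut(\Mm/ABK)$ such that
  \begin{equation*}
    \sigma_i(I) = I+I_0+\cdots+I_i \qquad \text{and} \qquad \sigma_i(J') = I_{i+1}+I_{i+2}+\cdots,
  \end{equation*}
  up to order-preserving reindexing.

  We define an $m$-necklace $\Gamma$ over $ABK$, in variables $x, y_1,
  \ldots, y_{m-1}$.  Here $y_1,\ldots,y_{m-2}$ have the shape of
  $e_t$, and $y_{m-1}$ is a $\Qq$-indexed sequence of such tuples.
  \begin{itemize}
  \item $\Gamma_0(x,y_1)$ says that there are $u'_0,\ldots,u'_k \in
    \pi^{-1}(x)$ which satisfy \ref{c2} and \ref{c3} with respect to
    $B$, and such that $u'_r \to y_1$ and $u'_r \to K$ for all $r \le
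    k$.
  \item $\Gamma_l(y_l,y_{l+1})$ says that $y_l \to y_{l+1}$, for $1
    \le l \le m-3$.
  \item $\Gamma_{m-2}(y_{m-2},y_{m-1})$ says that
    $B+(y_{m-2})+y_{m-1}+K$ is a chain.
  \item $\Gamma_{m-1}(y_{m-1},x)$ says that there is $u' \in
    \pi^{-1}(x)$ such that $(v_1,\ldots,v_k) \to u'$ and $y_{m-1} \to
    u'$ and $u' \to K$.
  \end{itemize}
  These are partial types, and $\Gamma$ is a necklace on $Y$.
  \begin{claim}
    $\Gamma$ realizes the ladder.
  \end{claim}
  \begin{claimproof}
    Choose a term $f_i$ of $I_i$, and let the $i$th rung be
    $(\sigma_i(c),f_i,\ldots,f_i,I_i)$.  Suppose $i<j$.

    Since $f_j$ is a term of $\sigma_i(J')$, the tuples
    $\sigma_i(u_0),\ldots,\sigma_i(u_k)$ witness
    $\Gamma_0(\sigma_i(c),f_j)$, by \ref{c2}--\ref{c4}.  Both
    $(f_i,f_j)$ and $B+(f_i)+I_j+K$ are subsequences of the chain in
    \ref{c1}, which takes care of $\Gamma_1,\ldots,\Gamma_{m-2}$.
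    Finally, $I_i$ is part of $\sigma_j(I)$, so $\sigma_j(u_k)$
    witnesses $\Gamma_{m-1}(I_i,\sigma_j(c))$, by \ref{c2} and
    \ref{c4}.
  \end{claimproof}
  As $Y$ is NSOP$_m$, Lemma~\ref{closing} shows that $\Gamma$ realizes
  the cycle, say by
  \begin{equation*}
    c', \ f'_1, \ \ldots, \ f'_{m-2}, \ I'.
  \end{equation*}
  Let $u'_0,\ldots,u'_k$ witness $\Gamma_0(c',f'_1)$, and let
  $u'_{k+1}$ witness $\Gamma_{m-1}(I',c')$.  All of these lie over
  $c'$.  Let $w_{k+1} = f'_{m-2}$, let $v_{k+1}$ be any term of $I'$,
  and let $I''$ be the part of $I'$ after that term.  We check that
  \begin{equation*}
    u'_0,\ldots,u'_{k+1}, \qquad B+(w_{k+1},v_{k+1}), \qquad I'', \qquad K
  \end{equation*}
  is a $(k+1)$-configuration.  Condition \ref{c1} follows from
  $\Gamma_{m-2}$.  For $j \le k$, conditions \ref{c2} and \ref{c3} are
  part of $\Gamma_0$.  For $j=k+1$, condition \ref{c2} follows from
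  $\Gamma_{m-1}$, and condition \ref{c3} holds because
  \begin{equation*}
    u'_i \to f'_1 \to \cdots \to f'_{m-2} = w_{k+1} \quad \text{for } i \le k.
  \end{equation*}
  For \ref{c4}, we have $I'' \to u'_{k+1} \to K$ by $\Gamma_{m-1}$,
  and $u'_i \to K$ for $i \le k$ by $\Gamma_0$.
\end{proof}

\subsection{Closing the cycle}
\begin{proof}[Proof of Theorem~\ref{subadd}]
  By Proposition~\ref{core} and compactness, there are $c \in Y$ and
  tuples $u_i \in \pi^{-1}(c)$ and $w_i,v_i$ for $1 \le i < \omega$,
  such that
  \begin{equation*}
    u_i \rightsquigarrow w_j, \qquad w_i \to w_j, \qquad w_i \to v_j, \qquad v_i \to u_j
  \end{equation*}
  whenever $i<j$.  Consider the $n$-necklace on $\pi^{-1}(c)$ given by
  \begin{equation*}
    y_0 \rightsquigarrow y_1 \to y_2 \to \cdots \to y_{n-1} \to y_0.
  \end{equation*}
  It realizes the ladder, with rungs $(u_i,w_i,\ldots,w_i,v_i)$.
  Treating $c$ as a parameter, we can view it as a necklace on the
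  NSOP$_n$ set $\{d : (c,d) \in X\}$.  So it realizes the cycle.
  Unwinding the definition of $\rightsquigarrow$, we get a walk from
  some $u \in X$ back to itself, through
  \begin{equation*}
    (m-3)+(n-1) = N-1
  \end{equation*}
  intermediate tuples.  By Observation~\ref{diagonal}, $\Sigma$
  realizes the cycle.
\end{proof}
\begin{proof}[Proof of Corollary~\ref{linear}]
  Part (1) follows by induction on $k$, applying Theorem~\ref{subadd}
  to $\Mm^{k} \times \Mm^1$ with $m = k(n-3)+3$.  Part (2) follows from
  part (1).
\end{proof}
\begin{proof}[Proof of Theorem~\ref{three}]
  If $\Mm^1$ is NSOP$_3$, then so is every $\Mm^k$, by
  Corollary~\ref{linear}.  By Lemma~\ref{basics}(2), no formula has
  SOP$_3$.
\end{proof}
\begin{remark}
  There is no loss in Theorem~\ref{subadd} when either $m$ or $n$ is
  3.  For instance, if $\tp(a/A)$ is NSOP$_n$ and each
  $\tp(b_i/Aab_1\ldots b_{i-1})$ is NSOP$_3$, then $\tp(ab_1\ldots
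  b_k/A)$ is NSOP$_n$.
\end{remark}

\section{Removing the loss} \label{sec-exact}
In Proposition~\ref{core}, we could only apply the hypothesis on $Y$
to ladders cut out of a single indiscernible sequence.  If more graphs
are realized, then more ladders are available, and no layers need to
be hidden.

\subsection{Blowing up a graph} \label{blowups}
Let $G$ be a graph.  Let $A_0,\ldots,A_{n-1}$ be disjoint sets of
vertices which are the layers of an induced $n$-layered subgraph, and
let $D$ be the set of remaining vertices.  For an $n$-layered graph
$H$, let $G[H]$ be the graph on
\begin{equation*}
  D \ \sqcup \ \bigsqcup_{l<n} (A_l \times H_l)
\end{equation*}
defined as follows.  Let $p : G[H] \to G$ fix $D$ and send $(a,h)$ to
$a$.
\begin{itemize}
\item If at least one of $\alpha,\beta$ is in $D$, then $\alpha \to
  \beta$ iff $p(\alpha) \to p(\beta)$.
\item $(a,h) \to (a',h')$ iff $a \to a'$ and $h \to h'$.
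\end{itemize}
Thus $p$ is a homomorphism.  It is an isomorphism when $H$ is the
cycle.
\begin{observation} \label{meets}
  If $H$ has no $n$-cycles, then every $n$-cycle in $G[H]$ meets $D$.
  Indeed, an $n$-cycle avoiding $D$ would give one in $H$, by taking
  second coordinates.
\end{observation}

\subsection{Rich necklaces} \label{richsec}
\begin{definition}
  An $n$-necklace is \emph{rich} if it consists of single
  $L(\Mm)$-formulas in finite tuples of variables, and it realizes
  every finite $n$-layered graph with no $n$-cycles.
\end{definition}
\begin{proposition} \label{rich}
  If $T$ is NSOP$_n$ in one variable, then every rich $n$-necklace
  realizes the cycle.
\end{proposition}
\begin{proof}
  We prove the following by induction on $k$.
  \begin{itemize}
  \item[$(P_k)$] If $\Sigma$ is a rich $n$-necklace with $|y_0| \ge
    k$, then there are $b_0,\ldots,b_n$ such that
    $\Sigma_l(b_l,b_{l+1})$ holds for $0 \le l<n$, and $b_0$ and $b_n$
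    have the same first $k$ coordinates.
  \end{itemize}
  The proposition is the case $k=|y_0|$.  The statement $(P_0)$ holds
  because a path has no cycles.

  Assume $(P_k)$, and let $\Sigma$ be rich with $|y_0| > k$.  Let
  $\pi(y_0)$ be the first $k$ coordinates of $y_0$.  By a
  \emph{bundled graph} we mean a finite $n$-layered graph $G$ with no
  $n$-cycles, together with a partition of $G_0$ into linearly ordered
  sets called \emph{bundles}, such that each bundle $u_1 < \cdots <
  u_s$ satisfies
  \begin{equation*}
    \Out(u_1) \supseteq \cdots \supseteq \Out(u_s) \qquad \text{and} \qquad
    \In(u_1) \subseteq \cdots \subseteq \In(u_s). \tag{$\dagger$}
  \end{equation*}
  A realization $(b_g)$ of $G$ by $\Sigma$ is \emph{good} if $g
  \mapsto \pi(b_g)$ is constant on each bundle.
  \begin{claim} \label{bundles}
    Every bundled graph has a good realization.
  \end{claim}
  \begin{claimproof}
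    We use induction on the largest size $s$ of a bundle, and then on
    the number of bundles of size $s$.  If $s \le 1$, the claim holds
    by richness.  Otherwise, choose a bundle $u_1 < \cdots < u_s$ of
    size $s$.

    Let $G'$ be obtained from $G$ by merging $u_1$ and $u_2$ into one
    vertex $u_*$.  By ($\dagger$), we have $\Out(u_*) = \Out(u_1)$ and
    $\In(u_*) = \In(u_2)$.  So $u_* < u_3 < \cdots < u_s$ still
    satisfies ($\dagger$).  Define
    \begin{align*}
      A_0 &= \{u_*,u_3,\ldots,u_s\}, &
      A_1 &= \Out(u_1) \setminus \Out(u_2), \\
      A_l &= G_l \quad \text{for } 1<l<n-1, &
      A_{n-1} &= \In(u_2) \setminus \In(u_1),
    \end{align*}
    and let $D$ be the rest of $G'$.

    No $n$-cycle of $G'$ meets $D$.  To see this, note that such a
    cycle must be of the form $u_* \to g_1 \to \cdots \to g_{n-1} \to
    u_*$, since $G$ has no $n$-cycles.  If $g_1 \in \Out(u_2)$, we
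    could replace $u_*$ by $u_2$ and get an $n$-cycle in $G$.  If
    $g_{n-1} \in \In(u_1)$, we could do the same with $u_1$.  So $g_1
    \in A_1$ and $g_{n-1} \in A_{n-1}$, as required.

    Let $H$ be a finite $n$-layered graph with no $n$-cycles.  Then
    $G'[H]$ is $n$-layered.  An $n$-cycle in it would project to an
    $n$-cycle in $G'$, and so would avoid $D$, contrary to
    Observation~\ref{meets}.  Give $G'[H]$ the old bundles contained
    in $D$, and a bundle $A_0 \times \{h\}$ for each $h \in H_0$.
    These satisfy ($\dagger$): the neighborhoods of a vertex in $D$
    are the preimages of its old neighborhoods, while
    \begin{equation*}
      \Out(a,h) = (\Out(a) \cap D) \cup \big((\Out(a) \cap A_1) \times \Out(h)\big)
    \end{equation*}
    for $a \in A_0$, and similarly for $\In(a,h)$.  So $G'[H]$ is a
    bundled graph.  The new bundles have size $s-1$, so $G'[H]$ has a
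    good realization by induction.

    By compactness, applied to the disjoint union of all the possible
    $H$, we can choose these good realizations to agree on $D$.  Call
    their common restriction $\bar d$.  Define a necklace $\Sigma'$
    over $\bar d$, in the variables $\bar y_l = (y_a)_{a \in A_l}$, as
    follows.  The formula $\Sigma'_l(\bar y_l,\bar y_{l+1})$ says that
    $\bar d \bar y_l \bar y_{l+1}$ is a $\Sigma$-realization of the
    subgraph of $G'$ induced on $D \cup A_l \cup A_{l+1}$.  In
    $\Sigma'_0$ and $\Sigma'_{n-1}$, we also require $\pi(y_a)$ to be
    constant for $a \in A_0$.  A good realization of $G'[H]$ extending
    $\bar d$ gives a $\Sigma'$-realization of $H$.  Therefore
    $\Sigma'$ is rich.

    List $y_{u_*}$ first in $\bar y_0$, and apply $(P_k)$ to
    $\Sigma'$.  We get tuples $\bar b_0,\ldots,\bar b_n$, where $\bar
    b_0$ and $\bar b_n$ are both indexed by $A_0$, and $\pi$ takes a
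    single value on all the entries of these two tuples.  Now assign
    \begin{itemize}
    \item $\bar d$ to $D$, and $\bar b_l$ to $A_l$ for $1 \le l \le
      n-1$;
    \item the $u_*$-entry of $\bar b_0$ to $u_1$;
    \item the entries of $\bar b_n$ at $u_*,u_3,\ldots,u_s$ to
      $u_2,u_3,\ldots,u_s$.
    \end{itemize}
    All the neighbors of $u_1$ lie in $D \cup A_1$, so the edges at
    $u_1$ are handled by $\Sigma'_0$.  By ($\dagger$), all the
    neighbors of $u_2,\ldots,u_s$ lie in $D \cup A_{n-1}$, so their
    edges are handled by $\Sigma'_{n-1}$.  The other edges of $G$ are
    handled by $\Sigma'_1,\ldots,\Sigma'_{n-2}$.  This is a good
    realization of $G$.
  \end{claimproof}
  Any finite set of rungs of the ladder is a bundled graph, with the
  whole zeroth layer as one bundle.  By Claim~\ref{bundles} and
  compactness, $\Sigma$ realizes the ladder in such a way that $\pi$
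  takes a constant value $c$ on the zeroth layer.  Let $x$ be a single
  variable, and replace $\Sigma_0$ and $\Sigma_{n-1}$ with
  \begin{equation*}
    \exists z \, \Sigma_0(cxz,y_1) \qquad \text{and} \qquad \exists z \, \Sigma_{n-1}(y_{n-1},cxz).
  \end{equation*}
  The result is a necklace on $\Mm^1$ which realizes the ladder.  By
  Lemma~\ref{closing} it realizes the cycle, and this gives
  $(P_{k+1})$.
\end{proof}

\subsection{Lowering the girth} \label{removal}
The next argument adapts Mutchnik's technique of removing cycles by
helix maps; see \cite{MutApp}.  Proposition~\ref{rich} lets us run it
with a hypothesis on one variable only.
\begin{lemma} \label{girth}
  Suppose $T$ is NSOP$_n$ in one variable.  If $\phi(x,y)$ realizes
  every finite graph of girth greater than $n$, then it realizes every
  finite graph of girth $n$.
\end{lemma}
\begin{proof}
  Let $F$ be a finite graph of girth $n$, and let $Z_1,\ldots,Z_r$ be
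  its $n$-cycles.  Each $Z_i$ is an induced subgraph, because a chord
  would create a shorter cycle.  If $q : G \to F$ is a homomorphism,
  then $G$ has girth at least $n$, and $q$ maps each $n$-cycle of $G$
  onto some $Z_i$.

  We show by induction on $i$ that $\phi$ realizes $G$, whenever $G$
  is finite and there is a homomorphism $q : G \to F$ mapping each
  $n$-cycle onto one of $Z_1,\ldots,Z_i$.  The case $i=r$ proves the
  lemma.  When $i=0$, the girth of $G$ is greater than $n$, and there
  is nothing to prove.

  Suppose $i>0$.  Write $Z_i$ as $z_0 \to \cdots \to z_{n-1} \to z_0$,
  let $A_l = q^{-1}(z_l)$, and let $D$ be the rest of $G$.  The $A_l$
  induce an $n$-layered graph, since $Z_i$ is induced.  Let $H$ be a
  finite $n$-layered graph with no $n$-cycles.  The homomorphism $q
  \circ p : G[H] \to F$ maps each $n$-cycle onto one of
  $Z_1,\ldots,Z_i$, and Observation~\ref{meets} excludes $Z_i$.  By
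  induction, $\phi$ realizes $G[H]$.

  As before, compactness lets us choose these realizations to have the
  same restriction $\bar d$ to $D$.  Let $\Sigma_l(\bar y_l,\bar
  y_{l+1})$ say that $\bar d \bar y_l \bar y_{l+1}$ is a
  $\phi$-realization of the subgraph induced on $D \cup A_l \cup
  A_{l+1}$.  Then $\Sigma$ is rich.  By Proposition~\ref{rich} it
  realizes the cycle, which means that $\phi$ realizes $G$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{exact}]
  Let $\phi$ be the given formula.  Let $g$ be least such that $\phi$
  realizes every finite graph of girth greater than $g$.  Since $\phi$
  does not realize an $n$-cycle, we have $g \ge n$.  If $\Mm^1$ were
  NSOP$_n$, it would be NSOP$_g$ by Lemma~\ref{basics}(1).  Then
  Lemma~\ref{girth} would contradict the minimality of $g$.
\end{proof}

\subsection{Forbidden subgraphs} \label{forbidden}
Let $\mathcal{F}$ be a finite set of finite graphs, either all
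directed or all undirected.  A graph is \emph{$\mathcal{F}$-free} if
it has no subgraph, induced or otherwise, isomorphic to a member of
$\mathcal{F}$.  Cherlin, Shelah and Shi~\cite{CSS} showed that the
$\mathcal{F}$-free undirected graphs have a complete model companion
when the members of $\mathcal{F}$ are connected.
\begin{corollary} \label{css}
  Suppose the complete theory $T$ is the model companion of the
  $\mathcal{F}$-free graphs.  For each $n \ge 3$, if $T$ has SOP$_n$,
  then $T$ has SOP$_n$ in one variable.
\end{corollary}
\begin{proof}
  Let $\phi(x,y)$ have SOP$_n$.  Let $k \ge 1$ bound the sizes of the
  members of $\mathcal{F}$.  By Theorem~\ref{exact}, it suffices to
  show that $\phi$ realizes each finite directed graph $H$ of girth
  greater than $2k$.  We may assume $H$ has no isolated vertices.

  By model completeness, $\phi(x,y)$ is equivalent to $\exists z \,
  \theta(x,y,z)$ with $\theta$ quantifier-free.  By Ramsey's theorem
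  and compactness, there are tuples $a_i$ and $e_{ij}$ for $i<j$ in
  $\Qq$, such that $\theta(a_i,a_j,e_{ij})$ holds, and such that
  $\Aut(\Qq,<)$ acts on these tuples by elementary maps.  Let $E$ be
  the set of their entries.  A finite set $S \subseteq \Qq$
  \emph{supports} $b \in E$ if the pointwise stabilizer of $S$ fixes
  $b$.  In $\Aut(\Qq,<)$, the pointwise stabilizers of two finite sets
  generate the pointwise stabilizer of their intersection.  So each $b
  \in E$ has a least support, of size at most 2.  Let $E_S$ be the set
  of elements with least support $S$.  Any order-preserving bijection
  $S \to S'$ induces a canonical bijection $E_S \to E_{S'}$.

  Build a graph $M$ from one copy of $E_\varnothing$, a copy of
  $E_{\{0\}}$ for each vertex of $H$, and a copy of $E_{\{0,1\}}$ for
  each edge of $H$.  For each edge $v \to w$, give the union of the
  four corresponding pieces the structure of
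  \begin{equation*}
    E_\varnothing \cup E_{\{0\}} \cup E_{\{1\}} \cup E_{\{0,1\}},
  \end{equation*}
  with $v,w$ in the roles of $0,1$.  These structures agree on their
  overlaps.  Add no other edges.

  Any $k$ elements of $M$ involve at most $2k$ vertices of $H$.  These
  vertices induce an acyclic graph, so we can map them injectively to
  $\Qq$ with all edges increasing.  This induces an injective
  homomorphism from the $k$ elements into $E$.  Therefore $M$ is
  $\mathcal{F}$-free, and embeds into $\Mm$.  As $\theta$ is
  quantifier-free, the copies of $a_0$ at the vertices of $H$ form a
  $\phi$-realization of $H$.
\end{proof}

\end{document}
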